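\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[An extremal problem for an arc]{An elementary solution of an extremal
problem for characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalendar, Garcia, Ross and Timotin used Hankel and Toeplitz operators to express
the distance from the characteristic function of an arc to $z^nH^\infty$ in terms
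of a conformal map. We give a short proof of their theorem that uses no operator
theory. The conformal map is obtained from the maximum principle and Harnack's
inequality, and the distance is found by writing down an extremal function in
$H^1$. We also recover their evaluations for arbitrary measurable sets.
\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\psi$ on the unit circle $\T$ defines a linear functional
\[
F\mapsto \frac{1}{2\pi i}\int_\T \psi(\zeta)F(\zeta)\,d\zeta
\]
on the Hardy space $H^1$ of the unit disk $\D$, and it is a classical problem to
find its norm. There are two standard approaches. One, developed in
\cite{MR,RS}, pairs the problem with that of approximating $\psi$ by bounded
analytic functions; see \cite[Ch.~8]{Duren} and \cite[Ch.~IV]{Ga}. The other,
due to Nehari \cite{Nehari}, identifies the norm with that of a Hankel operator.

Chalendar, Garcia, Ross and Timotin \cite{CGRT} considered
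$\psi=\bar z^n\chi_E$, where $n\in\Z$ and $E\subset\T$ is measurable. If $m$
denotes normalized Lebesgue measure, the norm in question is
\begin{equation}\label{eq:Lambda}
\Lambda_n(E)=\sup\left\{\left|\int_E \bar z^{\,n-1}F\,dm\right| :
F\in H^1,\ \|F\|_1\le1\right\}.
\end{equation}
Their main theorem concerns $n\ge1$ and the arcs
$I_\alpha=\{e^{it}:|t|<\alpha\}$, $0<\alpha<\pi$. For $\frac12<r<1$, remove from
$\D$ the component of $\{w:|w^n-1/r|\le1\}$ that contains $1$. What remains is a
domain with two corners. They show that, for some $r=r_{n,\alpha}$, a conformal
map $\Phi$ of $\D$ onto this domain fixes $0$ and sends $e^{\pm i\alpha}$ to the
corners, and that
\begin{equation}\label{eq:main}
\Lambda_n(I_\alpha)=\dist(\chi_{I_\alpha},z^nH^\infty)=r_{n,\alpha}.
\end{equation}

The proof in \cite{CGRT} takes the second approach. It combines the essential
norm of a Hankel operator with discontinuous symbol, a Fredholm criterion for
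Toeplitz operators with unimodular symbols, Sarason's index formula, and an index
criterion for best approximation. The existence of $\Phi$ rests on the
Carath\'eodory kernel theorem, a theorem on convergence of conformal maps up to
the boundary, and a normal family argument.

We prove both assertions with the tools of a first course in function theory. The
domains, the plan of varying $r$, and the approximant $\phi=r\Phi^n$ come from
\cite{CGRT}. Our main observation is that the supremum in \eqref{eq:Lambda} is
attained at a multiple of
\begin{equation}\label{eq:F}
F(z)=\frac{z^{n-1}}{(z^2-2z\cos\alpha+1)\,\phi'(z)}.
\end{equation}
The reason is that $\chi_{I_\alpha}-\phi$ runs along a circle, clockwise on
$I_\alpha$ and counterclockwise elsewhere, and the quadratic factor compensates
for the change of direction. This replaces all of the operator theory. To obtain
$\Phi$ we follow a single number, a harmonic measure, as $r$ varies, so no
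convergence theorem for conformal maps is needed.

The proof of the main theorem is in Section~\ref{se:arc} and depends only on the
standard facts collected in Section~\ref{se:prelim}. It also shows that
$\Lambda_n(I_\alpha)$ increases strictly with $\alpha$, which answers a question
in \cite[\S6]{CGRT}. The remaining sections reprove the other exact evaluations
of \cite{CGRT}: if $E$ has arc length measure $|E|\in(0,2\pi)$, then
\[
\Lambda_n(E)=\tfrac12\quad(n\le0),\qquad
\Lambda_1(E)=\tfrac12\sec\frac{\pi|E|/2}{\pi+|E|}.
\]

\section{Preliminaries}\label{se:prelim}

Hardy functions are identified with their boundary values, and norms are taken
with respect to $m$. Everything in this section is classical.

\subsection{A test for extremality}
We need only the easy half of the duality theory of \cite{MR,RS}.

\begin{Lemma}\label{le:test}
Let $n\ge1$ and $r>0$, and suppose that $\phi\in z^nH^\infty$ satisfies
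$|\chi_E-\phi|=r$ a.e. Then $\Lambda_n(E)\le r$. Suppose also that some nonzero
$F\in H^1$ satisfies
\begin{equation}\label{eq:test}
(\chi_E-\phi)\,\bar z^{\,n-1}F\ge0\quad\text{a.e.\ on }\T.
\end{equation}
Then $\Lambda_n(E)=\dist(\chi_E,z^nH^\infty)=r$, the supremum in
\eqref{eq:Lambda} is attained at $F/\|F\|_1$, and $\phi$ is the unique best
approximation to $\chi_E$ from $z^nH^\infty$.
\end{Lemma}

\begin{proof}
If $g\in z^nH^\infty$ and $G\in H^1$, then $g\bar z^{\,n-1}G\in zH^1$ has mean
zero, so
\[
\int_E\bar z^{\,n-1}G\,dm=\int_\T(\chi_E-g)\,\bar z^{\,n-1}G\,dm.
\]
Hence $\Lambda_n(E)\le\dist(\chi_E,z^nH^\infty)\le r$. For $g=\phi$ and $G=F$ the
right side of the identity is $r\|F\|_1$, which gives equality. If
$\|\chi_E-g\|_\infty\le r$, the identity with $G=F$ now forces
$(\chi_E-g)\bar z^{\,n-1}F=r|F|$ a.e. Since $F\ne0$ a.e., we get $g=\phi$.
\end{proof}

\subsection{Reflection}

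\begin{Lemma}\label{le:reflect}
Let $U$ be a disk centered at $\zeta\in\T$. Suppose that $f$ is continuous on
$U\cap\overline\D$, analytic with $\Im f>0$ on $U\cap\D$, and real on $U\cap\T$.
Then $f$ extends analytically across $\zeta$, and $i\zeta f'(\zeta)>0$.
\end{Lemma}

\begin{proof}
The extension is given by Schwarz reflection. The number $i\zeta f'(\zeta)$ is the
tangential derivative of $f$, so it is real. It therefore equals the inward normal
derivative of $\Im f$, so it is nonnegative. If it were zero, $\Im f$ would take
negative values in $\D$ near $\zeta$.
\end{proof}

\subsection{Harmonic measure}\label{ss:hm}
A conformal map $\Phi$ of $\D$ onto a Jordan domain $\Omega$ extends to a
homeomorphism of the closures that preserves the orientation of the boundary
\cite[Ch.~2]{Po}. The \emph{harmonic measure} of an open arc
$\Gamma\subset\partial\Omega$ is the bounded harmonic function $\omega$ on
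$\Omega$ with boundary values $1$ on $\Gamma$ and $0$ off $\overline\Gamma$. The
mean value property gives $\omega(\Phi(0))=m(\Phi^{-1}(\Gamma))$. We use the
maximum principle in the following form: if $v\ge0$ is superharmonic on $\Omega$
and $\liminf v\ge c>0$ at each point of $\Gamma$, then $v\ge c\,\omega$. (The two
endpoints of $\Gamma$ may be ignored because $v-c\,\omega$ is bounded below
\cite[\S3.6]{Ra}.)

\section{The value of $\Lambda_n(E)$ for $n\le0$}\label{se:negative}

For $0<|E|<2\pi$, put
\begin{equation}\label{eq:h}
h_E(z)=\int_E\frac{\zeta+z}{\zeta-z}\,dm(\zeta),\qquad z\in\D.
\end{equation}
Then $0<\Re h_E<1$ and $h_E(0)=m(E)$. Almost everywhere on $\T$ the function $h_E$
has finite boundary values, with $\Re h_E=\chi_E$. The next result is proved in
\cite[\S3]{CGRT} by means of the Stein--Weiss formula \cite{SW} for the
distribution of $\Im h_E$. We use instead the familiar mean value computation that
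underlies that formula.

\begin{Theorem}
If $0<|E|<2\pi$ and $n\le0$, then $\Lambda_n(E)=\frac12$.
\end{Theorem}

\begin{proof}
Put $k=1-n\ge1$. For $F\in H^1$ we have
$\int_Ez^kF\,dm=\int_\T(\chi_E-\frac12)z^kF\,dm$, so $\Lambda_n(E)\le\frac12$.

For $0<s<\pi$ let $G_s=e^{ish_E}$. Since $0<\arg G_s<s$, we have
$|G_s|\cos\frac s2\le\Re(e^{-is/2}G_s)$, and so $G_s\in H^1$. Let $A_s$ and $B_s$
be the integrals of $|G_s|$ over $\T\setminus E$ and over $E$. The argument of
$G_s$ is $0$ on the first set and $s$ on the second, whence
\[
A_s+e^{is}B_s=G_s(0)=e^{is\,m(E)}.
\]
As $s\to\pi$, the imaginary parts give $B_s\to\infty$, and then the real parts
give $A_s/B_s\to1$. The Taylor polynomial $p_s$ of $G_s$ of degree $k-1$ stays
bounded on $\T$. Hence $F_s=(G_s-p_s)/z^k\in H^1$ satisfies
\[
\frac{1}{\|F_s\|_1}\left|\int_Ez^kF_s\,dm\right|
=\frac{B_s+O(1)}{A_s+B_s+O(1)}\to\frac12.\qedhere
\]
\end{proof}

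\section{The problem for an arc}\label{se:arc}

Fix $n\ge1$. The values $\Lambda_n(I_0)=0$ and $\Lambda_n(I_\pi)=1$ are immediate
from \eqref{eq:Lambda}, so we assume $0<\alpha<\pi$.

\subsection{The conformal map}
For $\frac12<r<1$ define, using the principal root,
\[
L_r=\{(1/r+z)^{1/n}:|z|\le1\},\qquad \OO_r=\D\setminus L_r,\qquad
\beta=\arccos\frac1{2r}\in\Big(0,\frac\pi3\Big).
\]
Thus $L_r$ is the part of $\{|w^n-1/r|\le1\}$ in the sector
$|\arg w|<\frac{\pi}{2n}$, and $\OO_r$ is the domain called $\OO_{n,r}$ in
\cite{CGRT}. It is a Jordan domain containing $0$. Its boundary consists of the
corners $w_r^\pm=e^{\pm i\beta/n}$, the arc $\T\setminus L_r$, and the arc
$\Gamma_r=\D\cap\partial L_r$, which in the positive orientation runs from $w_r^-$
to $w_r^+$.

The point $1$ is interior to $L_r$. Moreover, $L_r$ is convex by the usual
criterion \cite[\S2.5]{DurenU}, because $f(z)=(1/r+z)^{1/n}$ satisfies
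\[
\Re\Big(1+\frac{zf''(z)}{f'(z)}\Big)
=1-\Big(1-\frac1n\Big)\Re\frac{z}{1/r+z}>0,\qquad |z|\le1.
\]

\begin{Lemma}\label{le:exist}
For each $\alpha\in(0,\pi)$ there are $r\in(\frac12,1)$ and a conformal map $\Phi$
of $\D$ onto $\OO_r$ such that $\Phi(0)=0$ and $\Phi(e^{\pm i\alpha})=w_r^\pm$.
\end{Lemma}

\begin{proof}
Let $\omega_r$ be the harmonic measure of $\Gamma_r$ in $\OO_r$. Under a Riemann
map $\D\to\OO_r$ fixing $0$, the preimage of $\Gamma_r$ is an arc of length
$2\pi\omega_r(0)$, which we can center at $1$ by a rotation. This gives the
required map for $\alpha=\pi\omega_r(0)$. It therefore suffices to show that
$\omega_r(0)$ is continuous in $r$, with limits $0$ and $1$ at the ends of
$(\frac12,1)$.

\emph{Continuity.} Fix $r_0$, and choose $d>0$ with $d\D\subset\OO_r$ for all $r$
near $r_0$. For $0<\epsilon<d$ let $\sigma(w)=(1-\epsilon)w+\epsilon$. This
contraction toward $1$ maps $\D$ into $\D$, and by convexity it maps $L_{r_0}$
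into the interior of $L_{r_0}$. By compactness, $\sigma(L_s)\subset L_r$ whenever
$r$ and $s$ are close enough to $r_0$. Extended by $1$ on $\D\cap L_r$, the
function $\omega_r$ is continuous and superharmonic on $\D$. So is
$\omega_r\circ\sigma$, which equals $1$ on $\Gamma_s$ and hence dominates
$\omega_s$. By Harnack's inequality in $d\D$,
\[
\omega_s(0)\le\omega_r(\epsilon)\le\frac{d+\epsilon}{d-\epsilon}\,\omega_r(0).
\]
Since $r$ and $s$ can be interchanged and $\epsilon$ is arbitrary, continuity at
$r_0$ follows.

\emph{The limit as $r\to\frac12$.} Here $\delta=\sup_{\Gamma_r}|1-w|\to0$. The
function $\log(2/|1-w|)$ is positive and harmonic in $\D$, and is at least
$\log(2/\delta)$ on $\Gamma_r$. Hence $\omega_r(0)\le\log2/\log(2/\delta)\to0$.

\emph{The limit as $r\to1$.} Here $x=(1/r-1)^{1/n}\to0$. Since $[x,1]\subset L_r$,
the function $\Re\sqrt{x-w}$ is positive and harmonic in $\OO_r$. For $w=e^{it}$
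it tends uniformly to $|\sin\frac t2|$, while $\beta\to\frac\pi3$. So for $r$ near
$1$ it is bounded below on $\T\setminus L_r$ by a fixed $c>0$. Hence
$1-\omega_r(0)\le\sqrt x/c\to0$.
\end{proof}

\subsection{The extremal function}
We can now prove the main theorem.

\begin{Theorem}\label{th:main}
Let $n\ge1$ and $0<\alpha<\pi$, and let $r$ and $\Phi$ be any pair as in
Lemma~\ref{le:exist}. Then
\[
\Lambda_n(I_\alpha)=\dist(\chi_{I_\alpha},z^nH^\infty)=r.
\]
The unique best approximation is $\phi=r\Phi^n$, and the supremum in
\eqref{eq:Lambda} is attained at $F/\|F\|_1$, where $F$ is given by \eqref{eq:F}.
\end{Theorem}

\begin{proof}
Write $I=I_\alpha$, $J=\T\setminus\overline I$ and $q(z)=z^2-2z\cos\alpha+1$. We
check the hypotheses of Lemma~\ref{le:test}. Clearly $\phi\in z^nH^\infty$. Since
$\Phi(I)=\Gamma_r$ and $\Phi(J)=\T\setminus L_r$, we have
\begin{align*}
|\phi|&=r\ \text{ on }J, & |\phi|&<r\ \text{ in }\D,\\
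|\phi-1|&=r\ \text{ on }I, & |\phi-1|&>r\ \text{ in $\D$ near }\overline I.
\end{align*}
In particular $|\chi_I-\phi|=r$ a.e.

\emph{The sign condition.} Apply Lemma~\ref{le:reflect} to local branches of
$i\log\frac{\phi-1}{r}$ at points of $I$, and of $-i\log\frac\phi r$ at points of
$J$. It shows that $\phi$ extends analytically across $I\cup J$, and that
\[
\frac{z\phi'}{\chi_I-\phi}\quad\text{is positive on $I$ and negative on $J$.}
\]
At $z=e^{it}$ the function $q(z)/z=2(\cos t-\cos\alpha)$ has the same signs. The
product of the two functions is thus positive on $I\cup J$, and its reciprocal is
\[
\frac{\chi_I-\phi}{q\phi'}=(\chi_I-\phi)\,\bar z^{\,n-1}F.
\]
This proves \eqref{eq:test}.

\emph{Membership in $H^1$.} The only zero of $\phi'=rn\Phi^{n-1}\Phi'$ in
$\D\cup I\cup J$ is the one of order $n-1$ at the origin. So $F$ is analytic at
every point of $\overline\D$ other than $e^{\pm i\alpha}$. Let $\zeta$ be one of
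these two points. Near $\zeta$, the function $\phi$ maps $\D$ into the lune
$\{|w|<r,\ |w-1|>r\}$ and $\T$ into its boundary. The lune has vertices
$re^{\pm i\beta}$, one of which is $\phi(\zeta)$, and interior angles $\pi\gamma$,
where $\gamma=1-2\beta/\pi<1$. We straighten the corner in the usual way. Let $M$
be a M\"obius map of the lune onto the sector $0<\arg w<\pi\gamma$ with
$M(\phi(\zeta))=0$. By Lemma~\ref{le:reflect}, $f=(M\circ\phi)^{1/\gamma}$ extends
analytically across $\zeta$ and has a simple zero there. Differentiating
$\phi=M^{-1}(f^\gamma)$ shows that $|\phi'(z)|$ is comparable to
$|z-\zeta|^{\gamma-1}$ near $\zeta$. Therefore $|F|\le C|q|^{-\gamma}$ on $\D$,
and since $\gamma<1$ we conclude that $F\in H^1$.
\end{proof}

In particular the number $r=r_{n,\alpha}$ in Lemma~\ref{le:exist} is unique, hence
so is $\Phi$, and \eqref{eq:main} is proved.

\begin{Corollary}
For each $n\ge1$, the map $\alpha\mapsto\Lambda_n(I_\alpha)$ is a strictly
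increasing homeomorphism of $(0,\pi)$ onto $(\frac12,1)$.
\end{Corollary}

\begin{proof}
The map $r\mapsto\pi\omega_r(0)$ is continuous, with limits $0$ and $\pi$. By
Theorem~\ref{th:main} it has $\alpha\mapsto\Lambda_n(I_\alpha)$ as a left inverse,
so it is injective, and therefore an increasing homeomorphism.
\end{proof}

\begin{Remark}
It is also asked in \cite[\S6]{CGRT} whether the supremum defining
$\Lambda_1(I_\alpha)$ is attained. That it is could be deduced from the gap, found
there, between the norm and the essential norm of the Hankel operator. Formula
\eqref{eq:F} exhibits a maximizer for every $n\ge1$.
\end{Remark}

\section{A closed formula for $n=1$}

When $n=1$, the domain $r\OO_r$ is the lune used above, and one may take
\[
M(w)=e^{-i\beta}\,\frac{re^{i\beta}-w}{re^{-i\beta}-w}.
\]
Indeed, $M$ sends the vertices to $0$ and $\infty$, while $M(-r)=1$,
$M(1-r)=e^{i(\pi-2\beta)}$ and $M(0)=e^{i\beta}$. Hence
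$\omega_r(w)=\arg M(rw)/(\pi-2\beta)$, and the equation $\alpha=\pi\omega_r(0)$
reads $\alpha=\pi\beta/(\pi-2\beta)$. Solving for $\beta$ gives the formula of
\cite[\S6]{CGRT}:
\begin{equation}\label{eq:sec}
\Lambda_1(I_\alpha)=\frac12\sec\frac{\pi\alpha}{\pi+2\alpha}.
\end{equation}

\section{Measurable sets}

As in \cite[\S7]{CGRT}, one passes from arcs to other sets by composing with an
inner function, for which see \cite[Appendix]{Qiu}.

\begin{Theorem}
If $0<|E|<2\pi$ and $n\ge1$, then $\Lambda_n(E)\le r_{n,|E|/2}$. Moreover,
\[
\Lambda_1(E)=\frac12\sec\frac{\pi|E|/2}{\pi+|E|}.
\]
\end{Theorem}

\begin{proof}
Let $\alpha=|E|/2$ and $I=I_\alpha$, and take $r$, $\phi$, $F$ from
Theorem~\ref{th:main}. The function $h_I$ of \eqref{eq:h} maps $\D$ conformally
onto the strip $0<\Re w<1$. It takes $I$ onto the line $\Re w=1$ and
$\T\setminus\overline I$ onto the line $\Re w=0$. Hence $\theta=h_I^{-1}\circ h_E$
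maps $\D$ into itself and fixes $0$. Its boundary values lie in $I$ a.e.\ on $E$,
and in $\T\setminus\overline I$ a.e.\ off $E$. It follows that
$\phi\circ\theta\in z^nH^\infty$ and $|\chi_E-\phi\circ\theta|=r$ a.e., so
$\Lambda_n(E)\le r$ by Lemma~\ref{le:test}.

Now let $n=1$. By Littlewood's subordination theorem \cite[Ch.~1]{Duren},
$F\circ\theta\in H^1$. Since $(\chi_I-\phi)F>0$ on
$\T\setminus\{e^{\pm i\alpha}\}$, we have
$(\chi_E-\phi\circ\theta)(F\circ\theta)>0$ a.e. Lemma~\ref{le:test} gives
$\Lambda_1(E)=r$, and \eqref{eq:sec} completes the proof.
\end{proof}

\end{document}
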